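\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Relative price changes in the percolation market:\\ the distribution from the centre to the cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In Chakraborti's variant of the Cont--Bouchaud model, the price change $R$ is the excess demand divided by the total volume of orders. His simulations on the critical square lattice showed a sharp cut-off. For the same model we prove upper and lower bounds on $\PP(R\ge r)$ for all lattice sizes, all activities and all $r\in(0,1]$. They agree up to constants in the prefactors and in the exponentials. They locate the cut-off and show that no activity gives a Gaussian limit. On the triangular lattice at small activity, the centre of the distribution is stable with index $96/91$ and the tail is asymptotically proportional to $((1-r)/r)^{96/91}$. At fixed activity we also determine the order of the large deviations on every graph of bounded degree.
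\end{abstract}

\section{Introduction}

Sums of many weakly dependent contributions have Gaussian fluctuations, while systems at a critical point generally do not. The same distinction runs through the study of prices. Bachelier \cite{LB} described them by a Gaussian walk, and Mandelbrot \cite{Man} found that large changes are too frequent for that description. Cont and Bouchaud \cite{CB} explained the large changes by herding: traders form percolation clusters, and each cluster acts as one agent. Lattice simulations of their model show power-law tails at small activity and a nearly Gaussian shape at large activity \cite{SP}, a crossover attributed to finite size \cite{KK}. Chakraborti \cite{AC} divided the excess demand by the total volume of orders. He simulated this variant on the square lattice and reported a sharp cut-off in the histogram. We know of no proved estimate of its distribution.

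The closest rigorous work concerns the numerator when all clusters are active. It is then the magnetization of a divide-and-colour model \cite{Hag}. Garet \cite{Gar} proved limit theorems for this away from the threshold, and Camia \cite{Cam} constructed the critical scaling limit on the triangular lattice. For the largest critical cluster in the plane, Kiss \cite{Kiss} proved two-sided large deviation bounds, with exponent $96/5$ on the triangular lattice. These results cover neither a vanishing activity nor a random denominator.

Here we estimate the tail of the relative price change uniformly in the size, the activity and the level. We then find its exact shape at small activity. The main tool is a bound on exponential moments which uses no planarity or scaling hypothesis, and so gives a result in every dimension as well.

\section{The model and results}

Take a finite graph with $V$ sites and degrees at most $b$. Each site holds a trader with probability $p\in(0,1)$, independently of the others. Let $K(v)$ be the occupied cluster of $v$, which is empty if $v$ is vacant. Each cluster independently buys with probability $a$, sells with probability $a$, or is inactive, where $0<a\le1/2$. Let $D$ and $S$ be the numbers of buying and selling traders, and put
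\[
\Delta=D-S,\qquad R=\frac{D-S}{D+S},\qquad \lambda=aV,
\]
with $R=0$ if nobody trades. Probabilities include the average over configurations, as in \cite{AC}. The law of $R$ is symmetric. To a level $r\in(0,1)$ we attach the order size
\[
x=\lambda\rho,\qquad\text{where }\rho=\frac r{1-r}.
\]
We write $c,C$ for positive constants that may change from line to line, and $f\asymp g$ for $cg\le f\le Cg$.

The \emph{planar model} is the case $p=p_c$ on the box $\{1,\dots,L\}^2$ with free boundary, so that $V=L^2$. The lattice is either the square lattice, as in \cite{AC}, or the triangular lattice, drawn as $\mathbb Z^2$ with parallel diagonals added. Distances are measured in the maximum norm. Let $K_0$ be the cluster of the origin in the infinite lattice and $\pi(k)$ the probability that it reaches distance $k$. Define
\begin{gather*}
s(k)=k^2\pi(k),\qquad m=s(L),\\
\ell(y)=\min\{k\ge1:s(k)\ge y\},\qquad \xi(\theta)=\min\{k\ge1:\pi(k)\le\theta\}.
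\end{gather*}
Thus $m$ is the typical size of the largest cluster, $\ell(y)$ is the diameter of a cluster of $y$ sites, and $\xi(\theta)$ is the scale on which clusters have density $\theta$.

\begin{theorem}\label{t1}
In the planar model put
\[
F_\kappa=\begin{cases}\min\{1,\ \lambda/\ell(x)^2\},&x\le m,\\[2pt]
a\exp\{-\kappa L^2/\xi(x/V)^2\},&x>m.\end{cases}
\]
There are constants $c,C$, depending only on the lattice, such that for all $L$ and $a$ with $\lambda\ge1$ and all $r\in(0,1)$,
\[
c\,(F_C+e^{-2\lambda})\le\PP(R\ge r)\le C\,(F_c+e^{-c\lambda}),
\]
and $ce^{-2\lambda}\le\PP(R=1)\le e^{-c\lambda}$. If $\lambda<1$, then $\PP(R\ge r)\asymp\lambda$ for all $r\in(0,1]$.
\end{theorem}

On the triangular lattice $\pi(k)=k^{-5/48+o(1)}$ \cite{LSW}. There the first regime is the power law $\lambda x^{-96/91+o(1)}$ as $x\to\infty$. In the second, $L^2/\xi(x/V)^2=L^2(a\rho)^{96/5+o(1)}$ as $a\rho\to0$.

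\begin{corollary}
In the planar model there is no sequence of sizes $L\to\infty$, activities $a_L$ and scales $\beta_L>0$ along which $R/\beta_L$ converges to a standard Gaussian.
\end{corollary}

The power-law regime can be described more exactly. Let
\[
\nu(z)=\EE\bigl[\,|K_0|^{-1};\ |K_0|\ge z\bigr]
\]
be the number of clusters per site that have at least $z$ traders.

\begin{theorem}\label{t2}
In the planar model let $L\to\infty$ and $\lambda\to\infty$, where $a$ and $r$ may depend on $L$.

(a) Suppose that $x=o(m)$, $\lambda=o(\ell(x)^2)$ and $\log x=o(\lambda)$. These conditions hold for every fixed $r$ if $a=o(\pi(L))$. Then for every $\varepsilon\in(0,1)$ and all large $L$,
\[
(1-\varepsilon)\,\lambda\,\nu\bigl(2p(1+\varepsilon)x\bigr)\le\PP(R\ge r)\le(1+\varepsilon)\,\lambda\,\nu\bigl(2p(1-\varepsilon)x\bigr).
\]

(b) On the triangular lattice, if $a=o(\pi(L))$ and $r\in(0,1)$ is fixed, then
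\[
\PP(R\ge r)\sim\lambda\nu(\lambda)\Bigl(\frac{1-r}r\Bigr)^{96/91},\qquad \lambda\nu(\lambda)=\lambda^{-5/91+o(1)}.
\]

(c) On the triangular lattice let $a\to0$, and choose $w$ with $\lambda\nu(w)\to1$. Then $\lambda R/w$ converges in law to the symmetric stable law with L\'evy measure $\alpha|t|^{-1-\alpha}dt$, where $\alpha=96/91$.
\end{theorem}

For a general graph and $h>0$ put
\[
M(h)=\frac1V\sum_v\EE\min\{1,h|K(v)|\},\qquad H(h)=VhM(h).
\]
Up to constant factors, $M$ is the usual percolation magnetization in a field $h$.

\begin{theorem}\label{t3}
There are $c,C$, depending only on $a,p,b$, such that on every finite graph with degrees at most $b$, and for every $h\in(0,1]$ with $H(h)\ge C$,
\[
\PP\bigl(R\ge cM(h)\bigr)\ge e^{-CH(h)},\qquad \PP\bigl(R\ge CM(h)\bigr)\le e^{-cH(h)}.
\]
\end{theorem}

For growing boxes in $\mathbb Z^d$, $M(h)$ tends to $\EE\min\{1,h|K_0|\}$. Suppose this limit is of order $h^{1/\delta}$ as $h\to0$. Then, for small $r$, the lower and upper limits of $-V^{-1}\log\PP(R\ge r)$ are both of order $r^{1+\delta}$. This gives $r^2$ below the threshold. It gives $r^3$ at the threshold in sufficiently high dimension, where $\delta=2$ \cite{BA,HM}.

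We now give the proofs, starting with the general graph.

\paragraph{Exponential moments.}
The BK inequality \cite{BK} states that the probability that increasing events occur on disjoint sets of sites is at most the product of their probabilities. We apply it to pieces of clusters. Hutchcroft \cite{Hut} used such a cutting to bound the largest cluster in terms of its typical size.

\begin{lemma}\label{l1}
For each configuration let $\mathcal P$ be any family of disjoint connected sets of occupied sites. Let $g$ be nondecreasing with $g(0)=0$, and put $\mu=\sum_v\EE g(|K(v)|)$. Then, summing over ordered tuples of distinct members of $\mathcal P$,
\[
\EE\sum_{P_1,\dots,P_k}\ \prod_{i=1}^k|P_i|\,g(|P_i|)\le\mu^k .
\]
Consequently $\EE\prod_{P\in\mathcal P}\bigl(1+|P|g(|P|)\bigr)\le e^\mu$.
\end{lemma}

\begin{proof}
Write $g(n)=\sum_{j\ge1}g_j\mathbf 1\{n\ge j\}$ with $g_j\ge0$. The first expectation equals
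\[
\sum_{v_1,\dots,v_k}\ \sum_{j_1,\dots,j_k}g_{j_1}\cdots g_{j_k}\,
\PP(\text{the $v_i$ lie in distinct $P_i\in\mathcal P$ with $|P_i|\ge j_i$}).
\]
On the event shown, the events $\{|K(v_i)|\ge j_i\}$ occur disjointly. The BK inequality therefore bounds the sum by $\mu^k$. For the second claim, divide by $k!$ and sum over $k$.
\end{proof}

\begin{lemma}\label{l2}
Let $A=e^{3(b+1)}$. For $0<h\le2$,
\[
e^{2aH(h)/3}\le\EE e^{h\Delta}\le1+2a\bigl(e^{AH(h)}-1\bigr).
\]
\end{lemma}

\begin{proof}
Given the configuration, the mean of $e^{h\Delta}$ is $\phi(2a)$, where
\[
\phi(u)=\prod_K\bigl(1-u+u\cosh(h|K|)\bigr)
\]
and the product runs over clusters. We have $1-u+u\cosh t\ge(\cosh t)^u$ for $u\in[0,1]$, and $\log\cosh t\ge\frac13t\min\{1,t\}$ for $t\ge0$. Jensen's inequality gives the lower bound.

The polynomial $\phi$ has nonnegative coefficients and $\phi(0)=1$, so $\phi(2a)\le1+2a(\phi(1)-1)$. It remains to bound $\EE\phi(1)$.

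Put $n=\lceil1/h\rceil$. Every cluster with at least $n$ sites can be partitioned into connected pieces with sizes in $[n,(b+1)n]$. To see this, root a spanning tree, and call a vertex together with all its descendants a branch. A minimal branch with at least $n$ sites has at most $1+b(n-1)$ sites. Remove it, and repeat while at least $n$ sites remain. Any remainder is connected and adjacent to the last piece, and we add it to that piece.

Let $\mathcal P$ consist of these pieces and of the clusters with fewer than $n$ sites. For such a small cluster, $t=h|K|<1$ and $\cosh t\le1+t^2$. For a larger cluster, $\cosh(h|K|)\le\prod e^{h|P|}$ over its pieces. Each $t=h|P|$ lies in $[1,3(b+1)]$, so $e^t\le1+At$. Hence
\[
\phi(1)\le\prod_{P\in\mathcal P}\bigl(1+Ah|P|\min\{1,h|P|\}\bigr).
\]
Lemma \ref{l1} with $g(j)=Ah\min\{1,hj\}$ gives $\EE\phi(1)\le e^{AH(h)}$.
\end{proof}

\paragraph{The denominator.}
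Choose at least $V/(b^2+1)$ sites at mutual graph distance at least $3$. Independently, each is an isolated trader who sells, with probability at least $ap(1-p)^b$. By Chernoff's bound there is $c_0=c_0(p,b)>0$ with
\begin{equation}\label{supply}
\PP(S\le c_0\lambda)\le e^{-c_0\lambda/4}.
\end{equation}
If somebody trades, then $R\ge r$ is equivalent to $\Delta\ge2\rho S$. Therefore
\begin{equation}\label{up}
\PP(R\ge r)\le\PP(\Delta\ge2c_0x)+e^{-c_0\lambda/4}.
\end{equation}

Let $N(z)$ be the number of clusters with at least $z$ sites. In the other direction,
\begin{equation}\label{low}
\PP(R\ge r)\ge\tfrac18\,\EE\bigl[1-(1-2a)^{N(8x)}\bigr].
\end{equation}
To prove this, fix the configuration and inspect the clusters of size at least $8x$ in turn until an active one is found. It buys with probability $1/2$. The decisions of the uninspected clusters keep their original law. Their excess demand is nonnegative with probability at least $1/2$, and their supply exceeds $4\lambda$ with probability at most $1/4$. So with conditional probability at least $1/8$ we have $\Delta\ge8x\ge2\rho S$.

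Finally, if there are $n\le V$ clusters, then $R=1$ has probability
\[
(1-a)^n-(1-2a)^n\ge(1-a)^n\bigl(1-(1-a)^n\bigr)\ge e^{-2\lambda}(1-e^{-\lambda})\,n/V.
\]
The mean number of clusters is at least $p(1-p)^bV$, so
\begin{equation}\label{atom}
\PP(R=1)\ge c\min\{1,\lambda\}\,e^{-2\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $H=H(h)$ and $M=M(h)$, and note that $H\le V$. If $R\ge CM$ and $S>c_0\lambda$, then $h\Delta\ge Cc_0aH$. Lemma \ref{l2} and (\ref{supply}) give
\[
\PP(R\ge CM)\le e^{(A-Cc_0a)H}+e^{-c_0aH/4},
\]
which proves the upper bound when $C$ is large.

Since $H(2h)\le4H$, Lemma \ref{l2} also gives $\EE e^{2h\Delta}\le e^{4AH}$. By the Paley--Zygmund inequality, $e^{h\Delta}\ge\frac12e^{2aH/3}$ with probability at least $\frac14e^{-4AH}$. If $aH\ge3\log2$, then on this event $h\Delta\ge aH/3$, and so $R\ge\Delta/V\ge aM/3$.
\end{proof}

\paragraph{Planar clusters.}
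We use two classical facts, valid on both lattices \cite{Rus,Kes,BK,Nol}. The first is the Russo--Seymour--Welsh (RSW) bound. A rectangle of fixed shape is crossed lengthwise by an occupied path with probability at least $c$, and likewise by a vacant path of the matching lattice. The second is that for some $\eta>0$ and all $1\le k\le n$,
\begin{equation}\label{arm}
c(k/n)^{1/2}\le\frac{\pi(n)}{\pi(k)}\le C(k/n)^\eta,\qquad \pi(k)\,\pi(k,n)\le C\pi(n).
\end{equation}
Here $\pi(k,n)$ is the probability of an occupied path from distance $k$ to distance $n$. (The exponent $1/2$ comes from $(n/k)\pi(k,n)^2\ge c$: a crossing of a square of side $3n$ has two disjoint arms from one of $O(n/k)$ boxes of radius $k$ on its midline.)

It follows that $c(n/k)^{3/2}\le s(n)/s(k)\le(n/k)^2$. Hence $s(\ell(y))\asymp y$ for $y\ge1$, $\pi(\xi(\theta))\asymp\theta$ for $\theta\le1$, and $\ell(m)\asymp\xi(\pi(L))\asymp L$. Moreover, for all $y,\theta>0$ and $t\ge1$,
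\begin{equation}\label{dbl}
\ell(ty)\le Ct^{2/3}\ell(y),\qquad \xi(\theta/t)\le Ct^{1/\eta}\xi(\theta).
\end{equation}

A connection from $0$ to $u$ contains arms in two disjoint boxes of radius about $|u|/2$. So $\PP(u\in K_0)\le C\pi(|u|)^2$, and (\ref{arm}) gives
\begin{equation}\label{two}
\sum_{|u|\le k}\PP(u\in K_0)\le Ck^2\pi(k)^2.
\end{equation}
Splitting according to whether $K_0$ reaches distance $k$, we get $\EE\min\{|K_0|,y\}\le y\pi(k)+Cs(k)\pi(k)$. Clusters of the box are contained in those of the infinite lattice. Taking first $y=s(k)$ and then $k=\ell(y)$, we obtain
\begin{equation}\label{mom}
H\bigl(1/s(k)\bigr)\le\frac{CV}{k^2},\qquad \EE\min\{|K_0|,y\}\le\frac{Cy^2}{\ell(y)^2}\quad(y\ge1).
\end{equation}

Part (a) of the next lemma is Kiss's lower bound \cite{Kiss}. We include a proof, based on his net of crossings, so that the site model is covered explicitly.

\begin{lemma}\label{l3}
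There are constants $c_1,C_1$ with the following properties.

(a) For $1\le k\le L$, the box contains a cluster of at least $c_1V\pi(k)$ sites with probability at least $e^{-CV/k^2}$.

(b) If $L\ge C_1\ell(z)$, then $N(z)$ stochastically dominates a binomial variable with at least $cV/\ell(z)^2$ trials and success probability $c$.
\end{lemma}

\begin{proof}
(a) The case $L<4$ is trivial. Replacing $k$ by $\lfloor L/4\rfloor$ if necessary, we may assume $k\le L/4$. Place a square grid of $\lfloor L/k\rfloor^2$ cells of side $k$ in the box. Let $E$ be the event that every rectangle formed by two adjacent cells has an occupied lengthwise crossing. By RSW and the Harris inequality, $\PP(E)\ge e^{-CV/k^2}$. On $E$ the crossings form one connected net, which surrounds each interior cell by a circuit lying in the eight neighbouring cells.

Let $Y$ count the sites of interior cells that have an occupied arm to distance $2k$ in the infinite lattice. On $E$ all these sites are joined to the net inside the box. Also $\EE Y\ge cV\pi(k)$.

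The arm events of two sites at distance $j>4k$ are independent. For $3\le j\le4k$, they imply arms in two disjoint boxes of radius $\lfloor(j-1)/2\rfloor$. If $j\le k$, they also imply a path from distance $2j$ to distance $2k$ around one of the sites. By (\ref{arm}) their joint probability is at most $C\pi(j)\pi(k)$, and this bound is trivial for $j\le2$. Summing over pairs gives $\operatorname{Var}Y\le CVk^2\pi(k)^2\le C(\EE Y)^2$. Hence $\PP(Y\ge\frac12\EE Y)\ge c$. This event and $E$ are both increasing, so the Harris inequality proves (a).

(b) Let $k=\ell(z/c_1)\asymp\ell(z)$, and take $\lfloor L/3k\rfloor^2$ disjoint squares of side $3k$. By (a) with $L=k$, the central $k\times k$ part of each contains a connected occupied set of at least $z$ sites with probability at least $c$. Independently, its frame contains a vacant circuit of the matching lattice with probability at least $c$. The squares are independent, and those where both events occur give distinct clusters.
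\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The bounds on $\PP(R=1)$ follow from (\ref{supply}) and (\ref{atom}). The case $\lambda<1$ follows from (\ref{atom}) and $\PP(D>0)\le\lambda$. Now let $\lambda\ge1$.

\emph{Upper bound.} By (\ref{up}) it is enough to estimate $\PP(\Delta\ge y)$ for $y=2c_0x$. Apply a union bound to the clusters of size at least $y$, and Chebyshev's inequality to the rest. With (\ref{mom}) and (\ref{dbl}) this gives
\begin{equation}\label{cheb}
\PP(\Delta\ge y)\le\frac{2\lambda}{y^2}\,\EE\min\{|K_0|,y\}\le\frac{C\lambda}{\ell(x)^2}
\end{equation}
for $y\ge1$. For $y<1$ the final bound is trivial, because $\ell(x)$ is then bounded. This settles the case $x\le m$.

For $x>m$, put $k=\xi(\varepsilon x/V)$, $u=V/k^2$ and $h=h_0/s(k)$. Here $h_0=\min\{1,\inf_js(j)\}>0$, so that $h\le1$. By (\ref{mom}), $H(h)\le Cu$ with $C$ independent of $\varepsilon$. Since $\pi(k)\le\varepsilon x/V$, we also have $hy\ge2c_0h_0u/\varepsilon$. Fix $\varepsilon$ so small that $hy\ge AH(h)+u$. If $u\ge1$, symmetry and Lemma \ref{l2} give
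\[
\PP(\Delta\ge y)\le\frac{\EE\cosh(h\Delta)-1}{\cosh(hy)-1}\le\frac{2a\,e^{AH(h)}}{e^{hy}/6}\le12a\,e^{-u}.
\]
If $u<1$, then (\ref{cheb}) and $\ell(x)\ge cL$ give $\PP(\Delta\ge y)\le Ca\,e^{-u}$. By (\ref{dbl}), $u\asymp V/\xi(x/V)^2$, as required.

\emph{Lower bound.} The term $e^{-2\lambda}$ comes from (\ref{atom}), so it remains to obtain $F_C$.

First let $x>m$. If $8x>c_1V\pi(1)$, then $\xi(x/V)$ is bounded, and $F_C\le e^{-V}\le e^{-2\lambda}$ for large $C$. Otherwise let $k\le L$ be the largest integer with $c_1V\pi(k)\ge8x$. Either $k=L\ge\xi(x/V)$, or $k+1\ge\xi(8x/(c_1V))$. In both cases $k\ge c\,\xi(x/V)$. By (\ref{low}) and Lemma \ref{l3}(a),
\[
\PP(R\ge r)\ge\tfrac a4\,\PP(N(8x)\ge1)\ge\tfrac14F_C.
\]

Now let $x\le m$. If $L\ge C_1\ell(8x)$, then (\ref{low}) and Lemma \ref{l3}(b) give $\PP(R\ge r)\ge\frac18(1-e^{-c\lambda/\ell(x)^2})$, which suffices. Otherwise $\ell(x)\asymp L$, and we need only $\PP(R\ge r)\ge ca$. This follows by monotonicity in $r$ from the bound already proved at $x=2m$, where $\xi(x/V)\asymp L$.
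\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $R/\beta$ converges to a standard Gaussian, whose tail we call $G(t)$. We pass to subsequences freely. If $\lambda$ is bounded, then $\PP(R=0)\ge(1-2a)^V$ stays away from zero, which is impossible. So $\lambda\to\infty$. Since $\ell(\lambda)^2\ge\lambda/\pi(\ell(\lambda))$, the bounds (\ref{up}) and (\ref{cheb}) show that $R\to0$ in probability. Hence $\beta\to0$, and for fixed $t$ the level $r=t\beta$ has $x\sim t\lambda\beta$.

If $\lambda\beta/m\to0$, then Theorem \ref{t1} and (\ref{dbl}) give $G(t)\ge ct^{-4/3}G(1)$ for all $t\ge1$. This is false for large $t$.

Otherwise $\lambda\beta\ge\varepsilon m$ for some $\varepsilon>0$. For $t\ge2/\varepsilon$ we eventually have $m<x\le V$. With $\xi=\xi(x/V)$, (\ref{arm}) gives $x/m\asymp\pi(\xi)/\pi(L)\le C(L/\xi)^{1/2}$. Theorem \ref{t1} then yields $G(t)\le C\exp(-c\varepsilon^4t^4)$, which is also false for large $t$.
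\end{proof}

\paragraph{The exact shape.}
We first show that the number of clusters above a size much smaller than $m$ is concentrated.

\begin{lemma}\label{l4}
For $z\ge1$ we have $\nu(z)\asymp\ell(z)^{-2}$. For $1\le z\le m$,
\[
\EE\Bigl(\frac{N(z)}{V\nu(z)}-1\Bigr)^2\le C(z/m)^\eta.
\]
\end{lemma}

\begin{proof}
We have $N(z)=\sum_vf(|K(v)|)$, where $f(j)=1/j$ for $j\ge z$ and $f(j)=0$ otherwise. If $v$ is at distance $j$ from the complement of the box, its clusters in the box and in the lattice differ with probability at most $\pi(j)$. Hence
\[
|\EE N(z)-V\nu(z)|\le\frac{CL}z\sum_{j\le L}\pi(j)\le\frac{Cm}z.
\]
Letting $L\to\infty$ and using Lemma \ref{l3}(b) gives $\nu(z)\ge c\ell(z)^{-2}$. The matching upper bound follows from $\nu(z)\le z^{-2}\EE\min\{|K_0|,z\}$ and (\ref{mom}).

The function $f$ is the difference of two nondecreasing functions that vanish at $0$ and are bounded by $1/z$. For either of them, $g$, let $Z=\sum_vg(|K(v)|)$. Lemma \ref{l1} with $k=2$ bounds the contribution of pairs of distinct clusters to $\EE Z^2$ by $(\EE Z)^2$. By (\ref{two}),
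\[
\operatorname{Var}Z\le z^{-2}\,\EE\sum_K|K|^2\le Cm^2/z^2.
\]
Thus $\EE(N(z)-V\nu(z))^2\le Cm^2/z^2$. Finally, for $z\le m$,
\[
\frac{m/z}{V\nu(z)}\asymp\frac{\pi(L)}{\pi(\ell(z))}\le C\bigl(\ell(z)/L\bigr)^\eta\le C(z/m)^{\eta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) Put $Q=\lambda/\ell(x)^2$. The hypotheses give $x\to\infty$ and $Q\to0$. Since $Q\ge cx^{-4/3}$, they also give $e^{-c\lambda}=o(Q)$. By Lemma \ref{l4}, for each fixed $t>0$,
\begin{equation}\label{counts}
a\,\EE N(tx)\sim\lambda\nu(tx)\asymp Q,\qquad a^2\,\EE N(tx)^2=O(Q^2).
\end{equation}

Fix $0<\gamma\le2p\varepsilon/3$, and call a cluster \emph{big} if it has at least $\gamma x$ sites. Let $\Delta'$ and $S'$ be the excess demand and the supply of the other clusters. By (\ref{mom}) and (\ref{dbl}), for large $L$,
\begin{equation}\label{small}
\EE(\Delta'/x)^2\le C\gamma^2\lambda/\ell(\gamma x)^2\le C\gamma^{2/3}Q.
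\end{equation}

Next, $S'/\lambda\to p$ in probability. To see this, fix $n$. The fraction of sites in clusters of size at most $n$ is an average of variables with finite range of dependence, so it tends to $\PP(1\le|K_0|\le n)$. Given the configuration, the supply of these clusters has mean $\lambda$ times this fraction and variance at most $n\lambda$. The supply of all larger clusters has mean at most $\lambda\PP(|K_0|>n)$. Now let $n\to\infty$. The same argument shows that $S/\lambda$ and $D/\lambda$ tend to $p$.

Consequently the event $B=\{|\Delta'|<\gamma x,\ |S'-p\lambda|\le\gamma\lambda\}$ has probability tending to $1$. We discard three events.

\begin{itemize}
\item At least two big clusters are active. By (\ref{counts}) this has probability $O(Q^2)$.
\item A big cluster is active and $B$ fails. These two events are independent given the configuration. By the Cauchy--Schwarz inequality their joint probability is at most $2a\,(\EE N(\gamma x)^2)^{1/2}\,\PP(B^c)^{1/2}=o(Q)$.
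\item No big cluster is active and $R\ge r$. Then $S\le c_0\lambda$ or $\Delta'\ge2c_0x$. By (\ref{supply}) and (\ref{small}) this has probability at most $C\gamma^{2/3}Q+o(Q)$.
\end{itemize}

Suppose now that $B$ holds and exactly one big cluster $K$ is active. If it sells, then $R<0$. If it buys, then $R\ge r$ exactly when $|K|\ge2\rho S'-\Delta'$. This threshold is within $3\gamma x\le2p\varepsilon x$ of $2px$. The probability that some cluster of size at least $z$ buys lies between $a\EE N(z)-a^2\EE N(z)^2$ and $a\EE N(z)$. Therefore
\begin{align*}
\PP(R\ge r)&\ge a\,\EE N\bigl(2p(1+\varepsilon)x\bigr)-o(Q),\\
\PP(R\ge r)&\le a\,\EE N\bigl(2p(1-\varepsilon)x\bigr)+C\gamma^{2/3}Q+o(Q).
\end{align*}
Taking $\gamma$ small and using (\ref{counts}) proves (a).

(b) Here $2p=1$. By (a) and Lemma \ref{l4} it suffices to show that
\begin{equation}\label{rv}
\nu(uz)/\nu(z)\to u^{-96/91}\quad\text{as }z\to\infty,\text{ for each }u>0.
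\end{equation}
We use a theorem of Camia, Conijn and Kiss \cite[Theorem 3.1 of the arXiv version]{CCK}. In the equilateral triangular lattice take the Euclidean square $[-n,n]^2$, with $n$ real. Let $m_n$ be $n^2$ times the probability that the origin is joined to its boundary. The theorem says that, for each $i$, the size of the $i$th largest cluster in the square divided by $m_n$ converges in law as $n\to\infty$.

The proof of Lemma \ref{l4} does not depend on the exact shape of the box, and it applies to this square. In particular $\EE N(tm_n)^2$ is bounded for fixed $t>0$. Hence $\EE N(tm_n)=\sum_{i\ge1}\PP(N(tm_n)\ge i)$ has a finite limit $\Phi(t)$ for all $t$ outside a countable set. By Lemma \ref{l4}, $\Phi(t)>0$ for small $t$.

Fix a small $t$ with $t$ and $ut$ outside the exceptional set. The function $n\mapsto m_n$ tends to infinity and has only downward jumps, so every large $z$ equals $tm_n$ for some $n$. Applying Lemma \ref{l4} at $z$ and at $uz$ in that square, we find that all limit points of $\nu(uz)/\nu(z)$ equal $(1+O(t^{\eta/2}))\Phi(ut)/\Phi(t)$. Since $t$ is arbitrarily small, the ratio has a positive finite limit. So the monotone function $\nu$ is regularly varying. Its index is $-96/91$, because $\nu(z)\asymp\ell(z)^{-2}=z^{-96/91+o(1)}$. This proves (\ref{rv}).

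(c) Such a $w$ exists by (\ref{rv}), and $w\to\infty$. Since $V/\ell(w)^2\asymp1/a\to\infty$, we have $w=o(m)$. Lemma \ref{l4} and (\ref{rv}) give $aN(tw)\to t^{-\alpha}$ in probability for every $t>0$.

Given the configuration, the orders are independent, and each is nonzero with probability $2a\to0$. By the Poisson limit theorem, the contribution to $\Delta/w$ of clusters of size at least $\gamma w$ converges to the compound Poisson law with jump measure $\alpha|t|^{-1-\alpha}\mathbf 1\{|t|\ge\gamma\}dt$. As in (\ref{small}), the remainder has second moment at most $C\gamma^{2/3}$. Letting $\gamma\to0$ shows that $\Delta/w$ has the stated limit. Since $(D+S)/\lambda\to2p=1$, so does $\lambda R/w$.
\end{proof}

\section{Discussions and Summary}

We have estimated the distribution of the relative price change on the critical square lattice for every size and activity. The natural variable is $r/(1-r)$. A change $r$ can be produced by one cluster of about $\lambda r/(1-r)$ traders, and the tail follows the cluster sizes until this number reaches $m$. The power-law regime therefore ends where $r/(1-r)$ is of order $\pi(L)/a$. If $a\ll\pi(L)$, this point is close to $r=1$. At fixed activity it moves to $r=0$ as the lattice grows, and beyond it the tail falls faster than a Gaussian. So a bell-shaped histogram of $R$ at large activity does not indicate a Gaussian limit.

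Theorem \ref{t2}(b) shows why a cut-off like the one seen in \cite{AC} looks so abrupt. For bins of fixed width, the limiting tail corresponds to a density proportional to
\[
|r|^{-187/91}(1-|r|)^{5/91}.
\]
This does vanish at $|r|=1$, but the second factor is still about $0.78$ at $|r|=0.99$. The limit is approached slowly: for the parameters of \cite{AC}, $\lambda$ is about $10^4$ and $\lambda^{-5/91}$ is about $0.6$. The limiting formula should not be expected to fit closely at that size, whereas Theorem \ref{t1} holds at every size.

On the square lattice our results are expressed through $\pi$ and $\nu$; the numerical exponents are obtained here only for the triangular lattice. The best constants in the exponentials of Theorems \ref{t1} and \ref{t3} remain to be found, as does a version of Theorem \ref{t3} that is uniform in the activity.

\end{document}
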